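\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\overline{B}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ba}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Nodal solutions of critical polyharmonic problems]{A classification result for nodal radial solutions\\ of critical polyharmonic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Brezis--Nirenberg problem for $(-\Delta)^m$ in a ball of $\R^n$, for every $m$ and with Dirichlet or Navier conditions. We show that sign-changing radial solutions exist for arbitrarily small positive values of the parameter if and only if $n>6m$. More precisely, the radial solutions with a given number of nodal regions form, up to sign, a single curve, and we find where each curve ends in every dimension.
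\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $m\ge1$ and $n>2m$ be integers, let $B$ be the unit ball of $\R^n$ and let $p:=\frac{n+2m}{n-2m}$. Given $\lambda>0$, we look at the equation
\begin{equation}\label{PDE}
(-\Delta)^m u=\lambda u+|u|^{p-1}u\qquad\text{in }B,
\end{equation}
together with one of the following boundary conditions, fixed once and for all:
\begin{itemize}
\item \emph{Dirichlet}: $u=\partial_r u=\dots=\partial_r^{m-1}u=0$ on $\partial B$;
\item \emph{Navier}: $u=\Delta u=\dots=\Delta^{m-1}u=0$ on $\partial B$.
\end{itemize}
A \emph{radial solution} is a radial function $u\in C^{2m}(\Bc)$, not identically zero, which solves this problem. We shall see that $u(0)\neq0$ and that $u$, as a function of $r=|x|$, has finitely many zeros in $(0,1)$, all simple. If there are $j-1$ of them, we say that $u$ has $j$ \emph{nodal regions}. We denote by $\mu_1<\mu_2<\dots$ the eigenvalues of $(-\Delta)^m$ on radial functions, with the chosen boundary conditions, and we set $\mu_0:=0$.
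\medskip

Our purpose is to decide in which dimensions sign-changing radial solutions survive as $\lambda\to0$. We begin by rewriting the equation. Put
$$\nu:=\frac{n-2m}{2},\qquad \nu_i:=\nu+2i,\qquad D:=\frac{d}{dt},\qquad \hat u(t):=e^{-\nu t}u(e^{-t}).$$
If $u$ is a radial solution, then $v=\hat u$ satisfies
\begin{equation}\label{ODE}
Pv=\lambda e^{-2mt}v+|v|^{p-1}v\quad\text{in }[0,\infty),\qquad P:=\prod_{i=0}^{m-1}(\nu_i^2-D^2).
\end{equation}
The product structure of $P$ is what allows us to prove the following result.

\begin{theorem}\label{thm.pre}
Let $m\ge1$ and $n>2m$. With either Dirichlet or Navier conditions, we have the following alternative.
\begin{itemize}
\item[(1)] If $n\le 6m$, there is $\lambda_0>0$ such that no radial solution of \eqref{PDE} changes sign when $0<\lambda<\lambda_0$. Moreover, the number of nodal regions of radial solutions stays bounded as long as $\lambda$ does.\vspace*{0.15cm}
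\item[(2)] If $n>6m$ and $j\ge1$, then \eqref{PDE} has a radial solution with exactly $j$ nodal regions if and only if $\lambda<\mu_j$. In particular, there are infinitely many radial solutions for every $\lambda>0$.
\end{itemize}
\end{theorem}

\noindent When $m=1$, problem \eqref{PDE} is that of Brezis and Nirenberg \cite{BN}. Nonexistence for $4\le n\le6$ is then the theorem of Atkinson, Brezis and Peletier \cite{ABP} (see also \cite{AY}), and existence for $n\ge7$ is due to Cerami, Solimini and Struwe \cite{CSS}. A second order radial solution is determined by $\lambda$ and $u(0)$, and its restriction to a nodal ball solves a problem of the same kind. For $m\ge2$ the initial value problem has $m$ free data, and restriction destroys the boundary conditions.

The literature for $m\ge2$ is surveyed in \cite[Chapter 7]{GGS}. For $n\ge4m$, positive solutions of the Dirichlet problem exist for all $\lambda\in(0,\mu_1)$, see \cite{EFJ,G95}; for Navier conditions see \cite{vdV,TZ}. For $n<4m$, Pucci and Serrin \cite{PS} conjectured that the Dirichlet problem has no radial solution at all for small $\lambda$. We refer to \cite{PS,BG} for particular dimensions, to \cite{G96} for positive solutions and to \cite{Robert} for solutions of bounded energy. In that range Theorem~\ref{thm.pre} overlaps with their question, and we include it to complete the picture. Our main concern is the range $n\ge4m$, where any proof of (1) must tell sign-changing solutions from positive ones. For $m\ge2$ we know of no earlier result which excludes sign-changing radial solutions for small $\lambda>0$ in even one such dimension, or which prescribes the number of nodal regions. The closest recent work is that of Carletti and Premoselli \cite{CP}. They prove, in general domains and in large dimensions, that Dirichlet solutions of bounded energy can concentrate only as $\lambda\to0$.
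\medskip

We obtain Theorem~\ref{thm.pre} from a description of the whole set of radial solutions, which needs one more definition. If $\lambda\ge0$ is not a radial eigenvalue, let $G_\lambda$ be the radial solution of $(-\Delta)^mG=\lambda G$ in $\Bc\setminus\{0\}$ which satisfies the boundary conditions and is asymptotic to $|x|^{2m-n}$ at the origin. For $n<4m$ we have
$$G_\lambda(x)=|x|^{2m-n}+M(\lambda)+o(1)\qquad\text{as }x\to0,$$
see Lemma~\ref{lem.green}. We also agree that $\Lambda_0\equiv0$ in the next statement.

\begin{theorem}\label{thm.main}
Let $m\ge1$, $n>2m$ and $j\ge1$. With either Dirichlet or Navier conditions, the following statements hold.
\begin{itemize}
\item[(1)] For each $\gamma>0$ there is exactly one pair $(\lambda,u)$ such that $\lambda>0$, $u$ is a radial solution of \eqref{PDE} with $j$ nodal regions, and $u(0)=(\gamma\lambda)^{1/(p-1)}$. Write $\lambda=\Lambda_j(\gamma)$ and $\Lambda_j(0):=\mu_j$. Then $\Lambda_j\in C^1([0,\infty))$ and, for $\gamma>0$,
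$$\Lambda_j(\gamma)<\mu_j,\qquad \Lambda_j(\gamma)<\Lambda_{j+1}(\gamma),\qquad \lim_{i\to\infty}\Lambda_i(\gamma)=\infty.$$
\item[(2)] As $\gamma\to\infty$, we have $u(0)\to\infty$, and $\Lambda_j(\gamma)$ converges to
$$\Lambda_j(\infty)=\begin{cases}
\text{the only zero of $M$ in $(\mu_{j-1},\mu_j)$}&\text{if }2m<n<4m,\\
\mu_{j-1}&\text{if }4m\le n<6m,\\
\Lambda_{j-1}(1/2)&\text{if }n=6m,\\
0&\text{if }n>6m.
\end{cases}$$
\item[(3)] Let $j\ge2$, $4m\le n<6m$, and let $\gamma$ be large. Then $\Lambda_j(\gamma)>\mu_{j-1}$ if $n<(2+2\sqrt2)m$, and $\Lambda_j(\gamma)<\mu_{j-1}$ if $n>(2+2\sqrt2)m$.
\end{itemize}
\end{theorem}

\noindent Let us deduce Theorem~\ref{thm.pre}. Up to sign, every radial solution lies on one of these curves. If $n>6m$, then $\Lambda_j$ maps $(0,\infty)$ onto $(0,\mu_j)$. If $n\le6m$, then $\Lambda_2$ is continuous and positive on the compact interval $[0,\infty]$, and we take $\lambda_0:=\min\Lambda_2$. In this case we also have $\Lambda_j(\infty)\ge\Lambda_{j-1}(1/2)$. Hence $\Lambda_j$ increases to $\infty$ at each point of $[0,\infty]$ as $j\to\infty$, and by Dini's theorem it does so uniformly. This bounds the number of nodal regions.

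For $m=1$ the limits in (2) go back to \cite{ABP,AP}; a full account, including $n=6$, is in \cite{AGGPV}. The role of the number $2+2\sqrt2$ was found by Gazzola and Grunau \cite{GG}. Statement (2) also shows that concentration occurs at infinitely many positive values of $\lambda$ in every dimension $n\le6m$.
\medskip

A few words on the method and its sources are in order. We start from the idea used by Biagi, Valdinoci and Vecchi \cite{BVV} for Navier problems in punctured domains. They factor the operator into terms $-\Delta+\alpha_i$, so that the difference of two solutions satisfies a cyclic cooperative system, and they apply to it a maximum principle which tolerates the puncture. The operator $P$ is a product of this kind. We split each of its factors once more, and a suitable ordering of the first order factors makes the Dirichlet problem cooperative too. As our solutions change sign, we replace positivity by a count of signs along the cycle. The resulting principle in the punctured ball is Lemma~\ref{lem.max}.

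The count itself is the classical Budan--Fourier device, see \cite{Elias,MPS}. Lemma~\ref{lem.sturm} is an oscillation theorem of Gantmacher--Krein type \cite{GK}, and curves of nodal solutions for higher order problems on an interval appear in \cite{BR}. The two parts of Lemma~\ref{lem.bubble} are variants of results of Swanson \cite{Swanson} and of Lazzo and Schmidt \cite{LS}. Positive solutions of \eqref{ODE} with $\lambda=0$ on the whole line are studied in \cite{FK,Konig}. Balancing bubbles through a Pohozaev identity is standard in blow-up analysis, see e.g.\ \cite{Robert}. Apart from linear theory and the explicit form of the bubble, all that we use is proved below.

We do not determine the exact number of radial solutions for a given $\lambda$. By (3), the functions $\Lambda_j$ need not be monotone, and we leave as an \emph{open problem} whether they are so when $n>6m$.
\medskip

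Section~\ref{Sec2} contains the notation, the counting principle and the a priori estimates. In Section~\ref{Sec3} we prove Theorem~\ref{thm.main}, by continuation for (1) and by a blow-up analysis for (2) and (3). The properties of $G_\lambda$ are checked in the Appendix.

\section{Notation and preliminary results}\label{Sec2}

The letters $c,C$ denote positive constants, $f_k\sim g_k$ means $f_k/g_k\to1$, and
$$[z](t):=\sum_{l=0}^{2m-1}|z^{(l)}(t)|.$$
We write $\cG$ for the inverse of $(-\Delta)^m$ with the chosen boundary conditions. We recall that the origin is removable for bounded solutions of $(-\Delta)^mu=h$ with $h$ bounded, since a cut-off at scale $\eps$ produces an error $O(\eps^{n-2m})$.

Testing on the powers of $r=e^{-t}$, one finds for radial $u$
$$r^{\nu+2i}(-\Delta)^iu=\prod_{l=0}^{i-1}(\nu_l+D)(\nu_{m-1-l}-D)\,\hat u\qquad(1\le i\le m).$$
For $i=m$ this gives \eqref{ODE}. We order the numbers $\pm\nu_i$ as
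$$(\kappa_0,\dots,\kappa_{2m-1}):=\begin{cases}
(\nu_0,\nu_1,\dots,\nu_{m-1},-\nu_{m-1},\dots,-\nu_0)&\text{(Dirichlet)},\\
(\nu_0,-\nu_{m-1},\nu_1,-\nu_{m-2},\dots,\nu_{m-1},-\nu_0)&\text{(Navier)},
\end{cases}$$
and we define
$$L_0z:=z,\qquad L_{l+1}z:=\sgn(\kappa_l)\,(D+\kappa_l)L_lz.$$
Then $L_{2m}=P$, and in both cases the boundary conditions for $z=\hat u$ read
\begin{equation}\label{BC}
L_lz(0)=0\qquad\text{whenever }\kappa_l>0.
\end{equation}

We shall use Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} in the following form. If $q$ is continuous and integrable near $+\infty$, the equation $Pz=qz$ has a basis of solutions, one for each $\theta\in\{\pm\nu_0,\dots,\pm\nu_{m-1}\}$, such that
\begin{equation}\label{Lev}
z^{(l)}(t)=\big(A\theta^l+o(1)\big)e^{\theta t}\quad\text{as }t\to+\infty\qquad(0\le l<2m),
\end{equation}
with $A\ne0$. Hence every nontrivial solution satisfies \eqref{Lev} for some such $\theta$, which we call its \emph{exponent}, and some $A\neq0$. We abbreviate \eqref{Lev} as $z\simeq Ae^{\theta t}$. The analogous statement holds at $-\infty$.

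We say that $z\not\equiv0$ is \emph{admissible} on a closed interval if $Pz=qz$ there, with $q$ continuous, $q\ge0$, and $q>0$ wherever $z\ne0$. Nontrivial solutions of \eqref{ODE} are admissible, and so are differences of distinct solutions. Set $y_l:=e^{\kappa_lt}L_lz$, so that
$$y_l'=\sgn(\kappa_l)\,e^{\kappa_lt}L_{l+1}z.$$
The zeros of $z$ are isolated, by uniqueness for the Cauchy problem, and they are the zeros of $L_{2m}z$. By Rolle's theorem, each $L_lz$ has finitely many zeros on any interval on which $z$ has finitely many. We call $t$ \emph{regular} if no $L_lz$ vanishes at $t$, and for such $t$ we put
$$S_z(t):=\#\{l\in\{0,\dots,2m-1\}:\ y_l(t)y_l'(t)<0\}.$$
The product of all the $y_ly_l'$ has the sign of $(-1)^mzPz$. Therefore
\begin{equation}\label{parity}
S_z\equiv m\pmod 2.
\end{equation}
We also note that, on an open interval made of regular points,
\begin{equation}\label{ends}
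\begin{split}
&y_ly_l'>0\quad\text{if $y_l\to0$ at the left endpoint},\\
&y_ly_l'<0\quad\text{if $y_l\to0$ at the right endpoint}.
\end{split}
\end{equation}

\begin{lemma}\label{lem.count}
Let $z$ be admissible and let $a<b$ be regular points. Then $S_z(b)\le S_z(a)$, with strict inequality if $z$ has a multiple zero in $(a,b)$.
\end{lemma}

\begin{proof}
Let $N_l$ be the number of distinct zeros of $L_lz$ in $(a,b)$. Let $s_l(t)$ be $1$ if $y_ly_l'(t)<0$ and $0$ otherwise. We claim that
$$N_{l+1}\ge N_l+s_l(b)-s_l(a).$$
If $N_l\ge1$, then $y_l'$ vanishes strictly between consecutive zeros of $y_l$. It also vanishes before the first one if $s_l(a)=0$, and after the last one if $s_l(b)=1$. If $N_l=0$, only the case $s_l(a)=0$, $s_l(b)=1$ needs an argument, and then $y_l'$ changes sign. This proves the claim. A multiple zero of $z$ is a further zero of $y_0'$, and makes the inequality strict for $l=0$. We conclude by summing over $l$, since $N_{2m}=N_0$.
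\end{proof}

The next result is our substitute for the maximum principle in the punctured ball. Notice that $\hat u$ has exponent smaller than $-\nu$ exactly when $u$ tends to zero at the origin.

\begin{lemma}\label{lem.max}
Let $z$ be admissible on $I=[0,\infty)$ or on $I=\R$, with $q$ integrable near $+\infty$, and let $\theta$ be its exponent.
\begin{itemize}
\item[(i)] If $\theta\le\nu$, then $S_z\ge m$ at all regular points. If $\theta<-\nu$, then $S_z>m$ at all regular points.
\item[(ii)] If $I=[0,\infty)$ and the $m$ functions $L_lz$ with $\kappa_l>0$ have a common sign for small $t>0$, then $\theta\ge-\nu$.
\item[(iii)] If $I=[0,\infty)$, $z$ satisfies \eqref{BC} and $\theta\le\nu$, then $S_z\equiv m$ and $\theta=\pm\nu$. The zeros of $z$ in $(0,\infty)$ are finitely many and simple. Moreover, $L_0z,\dots,L_{2m}z$ have a common sign for small $t>0$, and $L_lz(0)\neq0$ whenever $\kappa_l<0$.
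\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Lev} all large $t$ are regular, and $y_l\to0$ at $+\infty$ if $\kappa_l+\theta<0$. There are at least $m-1$ such indices if $\theta\le\nu$, and at least $m+1$ if $\theta<-\nu$. We conclude by \eqref{ends}, \eqref{parity} and Lemma~\ref{lem.count}.

(ii) Let $t>0$ be small. In the Dirichlet case the indices $0,\dots,m-2$ do not contribute to $S_z(t)$, so $S_z(t)\le m$ by \eqref{parity}. In the Navier case $L_0z,L_2z,\dots,L_{2m}z$ have a common sign, and $\kappa_{2i}\kappa_{2i+1}<0$. Thus exactly one index of each pair $\{2i,2i+1\}$ contributes, and $S_z(t)=m$. In both cases (i) gives $\theta\ge-\nu$.

(iii) By \eqref{BC} and \eqref{ends}, the $m$ indices with $\kappa_l>0$ do not contribute to $S_z(t)$ for small $t>0$. Hence $S_z\equiv m$, by (i) and Lemma~\ref{lem.count}. It follows that $\theta\ge-\nu$ and that the zeros are simple. It also follows that, for small $t>0$, every index with $\kappa_l<0$ contributes. So $L_lz(0)\ne0$ for these indices, by \eqref{ends}, and $L_lz\,L_{l+1}z>0$ for every $l$.
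\end{proof}

We record two consequences of (iii). First, let $u\not\equiv0$ be radial, satisfy the boundary conditions and solve $(-\Delta)^mu=Vu$ in $B$, where $V\in C(\Bc)$ is radial, nonnegative, and positive wherever $u\neq0$. Then
\begin{equation}\label{centre}
u(0)\ne0.
\end{equation}
Second, let $z$ be as in (iii), let $z(R)\neq0$, and let $z_k$ satisfy \eqref{BC} and converge to $z$ in $C^{2m}([0,R])$. Then, for large $k$,
\begin{equation}\label{stable}
\text{$z_k$ and $z$ have the same number of zeros in $(0,R]$.}
\end{equation}
Indeed, the interior zeros of $z$ are simple. At $t=0$ all these functions vanish to order at least $m$ (Dirichlet) or $1$ (Navier), and $z$ vanishes exactly to that order.

\begin{lemma}\label{lem.sturm}
Let $V>0$ be radial and H\"older continuous in $\Bc$. Then the radial eigenvalues $\mu_j(V)$ of $(-\Delta)^m\phi=\mu V\phi$ are simple, and the $j$-th eigenfunction has exactly $j-1$ zeros in $(0,1)$.
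\end{lemma}

\begin{proof}
Simplicity follows from \eqref{centre}. Normalize the eigenfunctions by $\phi_j(0)=1$. Let $Z$ denote the number of sign changes, which is lower semicontinuous on continuous functions under $L^2$ convergence. Let $\cT h:=\cG(Vh)$, a compact, positive and self-adjoint operator on the radial part of $L^2(B,V\,dx)$.

If $h\not\equiv0$ is radial and H\"older continuous, and $z=\widehat{\cT h}$, then each $y_l$ vanishes at $0$ or at $+\infty$. The mean value theorem gives $Z(L_lz)\le Z(L_{l+1}z)$, and so $Z(\cT h)\le Z(h)$. If $\cT h$ vanishes at the origin, then $y_0$ vanishes at both ends, and $Z(\cT h)+1\le Z(h)$.

Take $\psi:=\phi_i-\phi_{i+1}$. As $k\to\infty$, suitable multiples of $\cT^k\psi$ and of $\cT^{-k}\psi$ converge in $C^{2m}(\Bc)$ to $\phi_i$ and to $\phi_{i+1}$, respectively. Using $\psi(0)=0$ and \eqref{stable}, we get for large $k$
$$Z(\phi_i)\le Z(\cT^k\psi)\le Z(\psi)\le Z(\cT^{-k}\psi)-1\le Z(\phi_{i+1})-1.$$
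Hence $Z(\phi_i)\ge i-1$ for all $i$. Next, let $h\not\equiv0$ be a polynomial in $r^2$ of degree at most $j-1$, orthogonal to $\phi_1,\dots,\phi_{j-1}$. Suitable multiples of $\cT^kh$ converge in $L^2$ to some $\phi_i$ with $i\ge j$. Thus $i-1\le Z(\phi_i)\le Z(h)\le j-1$, which forces $i=j$ and $Z(\phi_j)=j-1$.
\end{proof}

We now introduce the energy. Regard $P$ as a polynomial in $D$ and put $c_i:=-1/P'(\nu_i)$; note that $c_0>0$. Given a function $z$, define $X_i,Y_i$, for $0\le i<m$, by the Vandermonde system
$$z^{(l)}=\sum_{i=0}^{m-1}\big((-\nu_i)^lX_i+\nu_i^lY_i\big)\qquad(0\le l<2m).$$
If $Pz=h$, then $X_i'=-\nu_iX_i+c_ih$ and $Y_i'=\nu_iY_i-c_ih$. So, for $a\le t\le b$,
\begin{equation}\label{VC}
\begin{split}
X_i(t)&=e^{-\nu_i(t-a)}X_i(a)+c_i\int_a^te^{-\nu_i(t-s)}h(s)\,ds,\\
Y_i(t)&=e^{-\nu_i(b-t)}Y_i(b)+c_i\int_t^be^{-\nu_i(s-t)}h(s)\,ds.
\end{split}
\end{equation}
Writing $P=\sum_{i=0}^m d_i(-D^2)^i$, with $d_m=1$, we set
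\begin{equation}\label{Q}
Q[z]:=-\sum_{i=0}^{m-1}\frac{\nu_i}{c_i}X_iY_i
=-\frac{d_0}2z^2+\sum_{i=1}^m\frac{d_i}2\sum_{l=1}^{2i-1}(-1)^{i+l}z^{(l)}z^{(2i-l)}.
\end{equation}
The two expressions agree because both are quadratic forms in $z,\dots,z^{(2m-1)}$ with derivative $-z'Pz$, for every $z$. If $u$ is a radial solution and $v=\hat u$, then $[v]=O(e^{-\nu t})$. Multiplying \eqref{ODE} by $v'$, we obtain the Pohozaev identity
\begin{equation}\label{Poh}
Q[v](t)+\frac{|v(t)|^{p+1}}{p+1}+\frac\lambda2e^{-2mt}v(t)^2=m\lambda\int_t^\infty e^{-2ms}v(s)^2\,ds.
\end{equation}
The following estimates require no bound on the energy or on the number of zeros.

\begin{lemma}\label{lem.bound}
For every $\lambda^*>0$ there is $C$ such that all radial solutions with $\lambda\le\lambda^*$ satisfy
$$[\hat u]\le C\quad\text{in }[0,\infty)\qquad\text{and}\qquad\|u\|_\infty\le C|u(0)|.$$
\end{lemma}

\begin{proof}
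By \eqref{ODE} and interpolation on unit intervals, for the first estimate it is enough to bound $|\hat u|$. Suppose that $v_k=\hat u_k$ and $M_k:=\max|v_k|=|v_k(t_k)|\to\infty$. Let $\eps_k:=M_k^{-(p-1)/(2m)}$. Along a subsequence, either $t_k/\eps_k\to\infty$, or this ratio is bounded; in the second case we replace $t_k$ by $0$. Again by interpolation, the functions $v_k(t_k+\eps_k\,\cdot)/M_k$ have uniformly bounded derivatives up to order $2m$. A subsequence converges in $C^{2m}_{\rm loc}$ to some $w\not\equiv0$, defined on $\R$ or on $[0,\infty)$. In the second case $w^{(l)}(0)=0$ whenever $\kappa_l>0$.

The right-hand side of \eqref{Poh} is $O(M_k^2)$. Dividing by $M_k^{p+1}$, we find
$$0=\frac12\sum_{l=1}^{2m-1}(-1)^{m+l}w^{(l)}w^{(2m-l)}+\frac{|w|^{p+1}}{p+1}
=\Big(m-\frac12\Big)|w^{(m)}|^2+\frac{|w|^{p+1}}{p+1}+E',$$
where $E$ is a linear combination of the products $w^{(l)}w^{(2m-1-l)}$. Since $E$ is bounded, $w\in L^{p+1}$. Hence $[w]$ and $E$ tend to zero at infinity. In the case of the half-line we also have $E(0)=0$, because one of $\kappa_l$, $\kappa_{2m-1-l}$ is always positive. Integrating, we get $w\equiv0$, a contradiction.

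For the second estimate, let now $M_k:=\|u_k\|_\infty$, and suppose that $u_k(0)/M_k\to0$, $\lambda_k\to\bl$ and $M_k\to\bar M\in[0,\infty]$. If $\bar M<\infty$, a subsequence of $u_k/M_k$ converges in $C^{2m}(\Bc)$ to some $\phi\not\equiv0$ with
$$(-\Delta)^m\phi=\big(\bl+|\bar M\phi|^{p-1}\big)\phi,\qquad\phi(0)=0.$$
The boundary conditions force $\bl+\bar M>0$, and this contradicts \eqref{centre}.

If $\bar M=\infty$, set $\phi_k(x):=u_k(M_k^{-1/\nu}x)/M_k$. Then $\hat\phi_k$ is a translate of $\hat u_k$, so $|\phi_k|\le C|x|^{-\nu}$, while $\max|\phi_k|=1$. Thus a subsequence converges in $C^{2m}_{\rm loc}(\R^n)$ to a solution $\phi\not\equiv0$ of $(-\Delta)^m\phi=|\phi|^{p-1}\phi$ with $\phi(0)=0$. By Lemma~\ref{lem.max}(i), $S_{\hat\phi}>m$ at any regular point. The same then holds at that point for $\hat\phi_k$, with $k$ large, against Lemma~\ref{lem.max}(iii).
\end{proof}

The remaining lemmas prepare the blow-up analysis.

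\begin{lemma}\label{lem.decay}
There are $\eta,C>0$, depending only on $n$ and $m$, with the following property. If $Pz=qz$ in $[a,b]$, then
$$[z](t)\le C\big([z](a)\,e^{-\rho(t-a)}+[z](b)\,e^{-\rho(b-t)}\big)\qquad\text{in }[a,b]$$
holds with $\rho=\nu/2$ if $|q|\le\eta$, and with $\rho=\nu$ if $\int_a^b|q|\le\eta$. If $[z]$ is bounded, one endpoint may be infinite, and the corresponding term is then dropped.
\end{lemma}

\begin{proof}
Assume $z\not\equiv0$. Let $\omega(t)$ be the expression in brackets and let $\Theta:=\max[z]/\omega$. Since $\omega(s)\le e^{\rho|t-s|}\omega(t)$, formula \eqref{VC} gives
$$\Theta\le C+C\Theta\,\sup_t\int_a^be^{-(\nu-\rho)|t-s|}|q(s)|\,ds\le C+\frac\Theta2,$$
provided that $\eta$ is small. The last assertion follows by sending the endpoint to infinity.
\end{proof}

We fix $\eps_0:=(\eta/2)^{1/(p-1)}$. The standard bubble corresponds to
$$W(t):=w_0(2\cosh t)^{-\nu},$$
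where $w_0>0$ is the constant for which $PW=W^p$. We have $W\simeq w_0e^{-\nu t}$. The formula for $Y_0$ in \eqref{VC}, with $b\to\infty$ and $t\to-\infty$, gives
\begin{equation}\label{mass}
c_0\int_\R e^{-\nu t}W^p\,dt=w_0.
\end{equation}
A bounded solution on $\R$ of $\sgn(\kappa_l)(D+\kappa_l)y>0$ is positive. Descending from $L_{2m}W>0$, we see that $L_lW>0$ for all $l$.

\begin{lemma}\label{lem.bubble}
Let $v\not\equiv0$ solve $Pv=|v|^{p-1}v$ on $I=\R$ or on $I=[0,\infty)$, with $[v]$ bounded and $|v|\le\eps_0$ near $+\infty$.
\begin{itemize}
\item[(i)] If $I=\R$ and $v$ changes sign finitely many times, then $v$ is a translate of $W$ or of $-W$.
\item[(ii)] If $I=[0,\infty)$, then $v$ does not satisfy \eqref{BC}.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.decay}, $v$ decays exponentially at $+\infty$. By \eqref{Lev}, $e^{\nu t}v$ then has a finite limit $A$. Let $w$ be the translate of $\pm W$ with the same limit, or $w:=0$ if $A=0$, and let $z:=v-w$. Unless $z\equiv0$, this function is admissible, with $q=p\int_0^1|w+sz|^{p-1}ds$, and its exponent is smaller than $-\nu$.

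To prove (ii), assume \eqref{BC}. Then $A\ne0$ by Lemma~\ref{lem.max}(iii). So the numbers $L_lz(0)=-L_lw(0)$, for $\kappa_l>0$, are nonzero and have a common sign. This contradicts Lemma~\ref{lem.max}(ii).

To prove (i), assume $z\not\equiv0$. We claim that $z$ has no zeros near $-\infty$. We may suppose that $v\ge0$ in some half-line $(-\infty,t_1]$. As $v$ is bounded, $v=K*(|v|^{p-1}v)$, where $K$ is the convolution of the $m$ kernels $e^{-\nu_i|t|}/(2\nu_i)$. We have $ce^{-\nu|t|}\le K\le Ce^{-\nu|t|}$, and hence
$$e^{-\nu t}v(t)\ge c\int_t^{t_1}e^{-\nu s}v(s)^p\,ds-C\qquad\text{for }t<t_1.$$
If the integral diverges as $t\to-\infty$, the claim follows from $w=O(e^{\nu t})$. If it converges, then $v\to0$ at $-\infty$, and the decay is exponential by Lemma~\ref{lem.decay}. In that case $q$ is integrable near $-\infty$, and the claim follows from Levinson's theorem.

So all points near $-\infty$ are regular. Since $y_l\to0$ there when $\kappa_l>0$, \eqref{ends} gives $S_z\le m$. This contradicts Lemma~\ref{lem.max}(i).
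\end{proof}

Finally, we describe a solution on a long interval where it is small.

\begin{lemma}\label{lem.neck}
Let $v_k=\hat u_k$, where $u_k$ are radial solutions with bounded parameters $\lambda_k$. Let $0\le a_k<b_k$ with $b_k-a_k\to\infty$, let $\alpha_k>0$ be bounded, and let $\sigma\in\{\pm1\}$. Assume that $|v_k|\le\eps_0$ in $[a_k+\ell,b_k-\ell]$ for some fixed $\ell$, and that
$$v_k(a_k+\cdot)/\alpha_k\to z\ \text{ in }C^{2m}_{\rm loc}([0,\infty)),\qquad v_k(b_k+\cdot)\to\sigma W\ \text{ in }C^{2m}_{\rm loc}(\R).$$
Set $e_k^-(t):=\alpha_ke^{-\nu(t-a_k)}$, $e_k^+(t):=e^{-\nu(b_k-t)}$ and $\omega_k:=e_k^-+e_k^+$.
\begin{itemize}
\item[(i)] We have $[v_k]\le C\omega_k$ in $[a_k,b_k]$.
\item[(ii)] Suppose that $z\simeq Ae^{-\nu t}$ with $A\neq0$, or else that $\alpha_ke^{\nu(b_k-a_k)}$ is bounded and $A:=0$. Given $\delta>0$, if $R$ and then $k$ are large, we have for $l<2m$
$$\big|v_k^{(l)}-(-\nu)^lAe_k^--\nu^l\sigma w_0e_k^+\big|\le\delta\omega_k\qquad\text{in }[a_k+R,b_k-R].$$
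\item[(iii)] Suppose that $z\simeq Ae^{-\nu t}$ with $A\ne0$, and that $\alpha_ke^{\nu(b_k-a_k)}\to\infty$. Then $\sigma A<0$, and $v_k$ has exactly one zero in $[a_k+R,b_k-R]$ if $R$ and then $k$ are large. If $\tau_k$ is the point where $e_k^-=e_k^+$, then
\begin{equation}\label{balance}
\frac{\nu w_0}{c_0}|A|\,\alpha_ke^{-\nu(b_k-a_k)}\sim m\lambda_k\int_{\tau_k}^\infty e^{-2ms}v_k^2\,ds.
\end{equation}
\end{itemize}
Statements {\rm(i)} and {\rm(ii)} remain true for $b_k=\infty$, with $e_k^+:=0$ and no assumption at $b_k$.
\end{lemma}

\begin{proof}
We have $Pv_k=q_kv_k$ with $q_k:=\lambda_ke^{-2mt}+|v_k|^{p-1}$. Enlarging $\ell$, we may assume that $q_k\le\eta$ in $[a_k+\ell,b_k-\ell]$. Lemma~\ref{lem.bound} and the case $\rho=\nu/2$ of Lemma~\ref{lem.decay} then give
$$\int_{a_k+R}^{b_k-R}q_k\le Ce^{-cR}.$$
Thus the case $\rho=\nu$ applies in $[a_k+R,b_k-R]$ for some fixed $R$. Together with the convergence at the two ends, this proves (i).

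Next we use \eqref{VC} for $v_k$ in $[a_k+R,b_k-R]$. Since $e^{-\nu|t-s|}\omega_k(s)\le\omega_k(t)$, all the integrals are at most $Ce^{-cR}\omega_k(t)$. Letting $k\to\infty$ and then $R\to\infty$, the quotient $Y_i/e_k^+$ at $b_k-R$ tends to $\sigma w_0$ if $i=0$, and to $0$ otherwise. If $z\simeq Ae^{-\nu t}$, the quotient $X_i/e_k^-$ at $a_k+R$ tends in the same way to $A$ if $i=0$, and to $0$ otherwise. This gives (ii) in the first case. In the second case $\omega_k\le Ce_k^+$, and we start the formulas for $X_i$ at $a_k+R/2$. For $t\ge a_k+R$ their first terms are at most $Ce^{-\nu R}e_k^+(t)$, so (ii) follows again. If $b_k=\infty$, the first terms in the formulas for $Y_i$ are absent and nothing else changes.

In (iii), both $\tau_k-a_k$ and $b_k-\tau_k$ tend to infinity, and
$$\omega_k(\tau_k)^2=4\alpha_ke^{-\nu(b_k-a_k)}\to0.$$
By (ii) and \eqref{Q}, the left-hand side of \eqref{Poh} at $\tau_k$ equals
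$$\Big(-\frac{\nu w_0}{c_0}\,\sigma A+o(1)\Big)\alpha_ke^{-\nu(b_k-a_k)}.$$
The right-hand side is positive, which yields $\sigma A<0$ and \eqref{balance}. Then (ii), with $l=1$, shows that $v_k$ is strictly monotone in $[a_k+R,b_k-R]$. At the endpoints it has the signs of $A$ and of $\sigma$, so it vanishes exactly once.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{Sec3}

The three statements are proved one after the other. The dimension plays no role in the first.

\begin{proof}[Proof of Theorem~\ref{thm.main} - (1)]
Put $g_\gamma(s):=s+\gamma|s|^{p-1}s$. In terms of $U:=u/u(0)$, we are looking for the zeros of
$$F(\gamma,\lambda,U):=\big(U-\lambda\,\cG g_\gamma(U),\ U(0)-1\big),$$
where $U$ ranges over the radial functions in $C(\Bc)$. The map $F$ is of class $C^1$. Let $\Sigma$ be the set of its zeros with $\gamma\ge0$ and $\lambda>0$, and let $\Sigma_j$ be the subset where $U$ has $j-1$ zeros in $(0,1)$. By elliptic estimates, convergence in $\Sigma$ implies convergence in $C^{2m}(\Bc)$. So, by \eqref{stable}, $\Sigma_j$ is open and closed in $\Sigma$. By Lemma~\ref{lem.sturm}, $\Sigma_j$ has exactly one point with $\gamma=0$, and there $\lambda=\mu_j$.

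At any point of $\Sigma_j$, Lemma~\ref{lem.sturm} gives $\mu_j(V)=1$ for $V:=\lambda(1+\gamma|U|^{p-1})$. Hence, by the min-max principle,
\begin{equation}\label{twosided}
\frac{\mu_j}{1+\gamma\|U\|_\infty^{p-1}}\le\lambda\le\mu_j,
\end{equation}
and the second inequality is strict if $\gamma>0$. By Lemma~\ref{lem.bound}, $\|U\|_\infty$ is bounded on $\Sigma_j$. Using \eqref{twosided} and the compactness of $\cG$, we see that the projection of $\Sigma_j$ on the half-line $\{\gamma\ge0\}$ is proper.

We claim that the differential of $F$ with respect to $(\lambda,U)$ is invertible at each point of $\Sigma$. It is a Fredholm operator of index zero, so let $(\dot\lambda,\psi)$ lie in its kernel. Then $\psi$ satisfies the boundary conditions, $\psi(0)=0$, and
$$(-\Delta)^m\psi=\lambda g_\gamma'(U)\psi+\dot\lambda\,g_\gamma(U).$$
The function $x\cdot\nabla U$ solves the same equation in $\Bc\setminus\{0\}$, with $2m\lambda$ in place of $\dot\lambda$. Set $\xi:=\dot\lambda/(2m\lambda)$ and $\zeta:=\psi-\xi\,x\cdot\nabla U$. Then
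$$(-\Delta)^m\zeta=\lambda g_\gamma'(U)\zeta,\qquad\zeta(0)=0.$$
Thus $\hat\zeta=\hat\psi+\xi(D+\nu)\hat U$ either vanishes identically, or is admissible with exponent smaller than $-\nu$. Moreover,
$$L_l\hat\zeta(0)=\xi\,L_{l+1}\hat U(0)\qquad\text{whenever }\kappa_l>0.$$
Suppose $\xi\ne0$, and apply Lemma~\ref{lem.max}(iii) to $\hat U$. In the Navier case these $m$ numbers are nonzero and have a common sign. In the Dirichlet case they vanish for $l\le m-2$ but not for $l=m-1$; then \eqref{ends} shows that $L_0\hat\zeta,\dots,L_{m-1}\hat\zeta$ have a common sign for small $t>0$. Both cases contradict Lemma~\ref{lem.max}(ii). So $\xi=0$, and $\psi\equiv0$ by \eqref{centre}. The claim is proved.

By the implicit function theorem and properness, the number of points of $\Sigma_j$ above $\gamma$ is locally constant on $[0,\infty)$. It equals one at $\gamma=0$, hence everywhere, and $\Lambda_j$ is of class $C^1$.

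If $\Lambda_j(\gamma)=\Lambda_{j+1}(\gamma)$ for some $\gamma$, the difference of the two corresponding functions $U$ solves a linear equation with positive potential and vanishes at the origin. This contradicts \eqref{centre}. Hence the inequality $\Lambda_j<\Lambda_{j+1}$, true at $\gamma=0$, holds everywhere. Lastly, if $\Lambda_i(\gamma)$ were bounded in $i$ for some $\gamma>0$, then so would be $\|U\|_\infty$, by Lemma~\ref{lem.bound}. This contradicts \eqref{twosided}, since $\mu_i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} - (2)]
Let $\gamma_k\to\infty$, let $(\lambda_k,u_k)$ be the corresponding pairs and let $v_k:=\hat u_k$. We pass to subsequences freely. We may assume that $\lambda_k\to\bl\in[0,\mu_j]$, and we have to identify $\bl$. By Lemma~\ref{lem.bound}, $[v_k]\le C$.
\medskip

\emph{The bubbles.} We claim that there are an integer $N\ge0$, signs $\sigma_i$ and points $T_1>\dots>T_N$, depending on $k$, such that
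$$T_i\to\infty,\qquad T_i-T_{i+1}\to\infty,\qquad v_k(T_i+\cdot)\to\sigma_iW\ \text{ in }C^{2m}_{\rm loc}(\R),$$
and such that $|v_k|\le\eps_0$ outside a neighborhood of fixed size of $\{0,T_1,\dots,T_N\}$.

Fix $\ell>0$ with $W(\ell)<\eps_0$, put $T_0:=\infty$, and suppose that $T_1,\dots,T_i$ have been found, for some $i\ge0$. Let $t_k$ be the largest $t\le T_i-\ell$ with $|v_k(t)|\ge\eps_0$, or $t_k:=0$ if there is none. If $t_k$ is bounded along a subsequence, we stop and take $N=i$. Otherwise $t_k\to\infty$, and $T_i-t_k\to\infty$ by the choice of $\ell$. Then $v_k(t_k+\cdot)$ converges to a nontrivial solution of $Pv=|v|^{p-1}v$ on $\R$, with at most $j-1$ sign changes and $|v|\le\eps_0$ in $[0,\infty)$. By Lemma~\ref{lem.bubble}(i) it is a translate of $\pm W$, and this defines $T_{i+1}$. If $i\ge1$, Lemma~\ref{lem.neck}(iii) applies in $[T_{i+1},T_i]$, with $\alpha_k=1$, and shows that $v_k$ has exactly one zero there. So the process stops with $N\le j$, and the claim follows.

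If $N\ge1$, Lemma~\ref{lem.neck}(ii) in $[T_1,\infty)$ shows that $v_k$ has no zeros there, that $\sigma_1=1$, and that $u_k(0)\sim w_0e^{\nu T_1}\to\infty$.
\medskip

\emph{The outer region.} Set $T:=T_N$ and
$$\alpha_k:=[v_k](0)+e^{-\nu T},\qquad\ba:=\lim\alpha_k,\qquad\beta:=\lim\frac{e^{-\nu T}}{\alpha_k}\in[0,1].$$
The functions $v_k/\alpha_k$ solve linear equations with bounded coefficients and bounded Cauchy data. So they converge in $C^{2m}_{\rm loc}([0,\infty))$ to a function $z$ which satisfies \eqref{BC} and
$$Pz=\big(\bl e^{-2mt}+|\ba z|^{p-1}\big)z.$$
We apply Lemma~\ref{lem.neck} with $a_k=0$ and $b_k=T$. There are two alternatives.
\smallskip

(a) Let $\beta=0$. Then $[z](0)=1$ and $|z|\le Ce^{-\nu t}$. Removing the singularity, we get $z=\hat\phi$, where $\phi\not\equiv0$ is a classical solution of $(-\Delta)^m\phi=(\bl+|\ba\phi|^{p-1})\phi$ in $B$. The boundary conditions exclude $\bl=\ba=0$, and Lemma~\ref{lem.bubble}(ii) excludes $\bl=0<\ba$. Therefore $\bl>0$. It follows that $u_k(0)=(\gamma_k\lambda_k)^{1/(p-1)}\to\infty$. So $N\ge1$, since for $N=0$ Lemma~\ref{lem.neck}(i) would make $u_k$ bounded. By \eqref{centre} we have $z\simeq Ae^{-\nu t}$ with $A=\phi(0)\ne0$, and Lemma~\ref{lem.neck}(iii) applies in $[0,T]$. Let $Z(z)$ be the number of zeros of $z$ in $(0,\infty)$. Counting the zeros of $v_k$ with the help of \eqref{stable}, we get
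\begin{equation}\label{countA}
j-1=Z(z)+N.
\end{equation}

(b) Let $\beta>0$. Then $N\ge1$, $\ba=0$ and $\omega_k\le Ce_k^+$. By Lemma~\ref{lem.neck}(ii), with $A=0$, we have $z\simeq\sigma_Nw_0\beta e^{\nu t}$ and
\begin{equation}\label{lower}
|v_k(t)|\ge ce^{-\nu(T-t)}\qquad\text{in }[R,T-R]
\end{equation}
for some fixed $R$. By Lemma~\ref{lem.green}(i), $\bl$ is not a radial eigenvalue and $z$ is a multiple of $\hat G_{\bl}$. Property \eqref{stable} holds for $z$; when $\bl=0$ this follows from Lemma~\ref{lem.green}(ii), which also gives $Z(z)=0$. Hence
\begin{equation}\label{countB}
j-1=Z(z)+N-1.
\end{equation}
Moreover, \eqref{Poh} at $t=0$ and \eqref{lower} give
$$\lambda_ke^{-2\nu T}\int_R^{T-R}e^{2(\nu-m)s}\,ds\le C\alpha_k^2\le Ce^{-2\nu T}.$$
The integral diverges if $\nu\ge m$. We conclude that
\begin{equation}\label{altB}
\text{if (b) holds and $\nu\ge m$, then $\bl=0$ and $N=j$.}
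\end{equation}

\emph{The balance.} Call \emph{neck} an interval $[a,b]$ to which we have applied Lemma~\ref{lem.neck}(iii), and let $\alpha$ be the factor used there. Thus the necks are the intervals $[T_{i+1},T_i]$, for $1\le i<N$, with $\alpha=1$, and in alternative (a) also $[0,T]$, with $\alpha=\alpha_k$. For each neck,
$$|v_k(s)|\le C\min\{1,e^{-\nu(b-s)}\}\qquad\text{for all }s\ge\tau_k.$$
We insert this in \eqref{balance}. If $\nu<m$, the integral there is at most
$$Ce^{-2m\tau_k}e^{-2\nu(b-\tau_k)}=Ce^{-2m\tau_k}\,\alpha e^{-\nu(b-a)}.$$
As $\tau_k\to\infty$, this is impossible, so there are no necks when $\nu<m$. If $\nu=m$, the integral is at most $C(b-a)e^{-2mb}$. If $\nu>m$, by dominated convergence it is asymptotic to $Je^{-2mb}$, where $J:=\int_\R e^{-2mt}W^2dt$. Therefore
\begin{align}
\alpha&\le C(b-a)\,e^{-2ma}e^{-m(b-a)}&&\text{if }\nu=m,\label{bal1}\\
\alpha|A|&\sim\frac{mc_0J}{\nu w_0}\,\lambda_k\,e^{-2ma}e^{(\nu-2m)(b-a)}&&\text{if }\nu>m.\label{bal2}
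\end{align}
We now distinguish three cases.
\medskip

{\bf Case I: $n>6m$, that is, $\nu>2m$.}

\noindent In alternative (a) we have $\bl>0$, and \eqref{bal2} for the neck $[0,T]$ would give $\alpha_k\to\infty$. So (b) holds, and $\bl=0$ by \eqref{altB}.
\medskip

{\bf Case II: $4m\le n\le6m$, that is, $m\le\nu\le2m$.}

\noindent A neck between two bubbles has $\alpha=1$ and $a\to\infty$, which contradicts \eqref{bal1} or \eqref{bal2}. Hence $N=1$. If $j=1$, then \eqref{countA} excludes (a), and $\bl=0$ by \eqref{altB}, as required. If $j\ge2$, then \eqref{altB} excludes (b). So (a) holds, and $\phi$ has $j-2$ zeros in $(0,1)$.

If $\nu<2m$, then \eqref{bal1} or \eqref{bal2} for the neck $[0,T]$ gives $\ba=0$. Thus $\phi$ is an eigenfunction, and $\bl=\mu_{j-1}$ by Lemma~\ref{lem.sturm}.

If $\nu=2m$, then $p=2$ and \eqref{mass} reads $c_0J=w_0$. So \eqref{bal2} gives $\ba|\phi(0)|=\bl/2$. Thus one of $\pm\ba\phi$ is a radial solution with parameter $\bl$, with $j-1$ nodal regions and with $\gamma=1/2$. By statement (1), $\bl=\Lambda_{j-1}(1/2)$.
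\medskip

{\bf Case III: $2m<n<4m$, that is, $\nu<m$.}

\noindent There are no necks, so $N=1$ and (b) holds. By \eqref{countB}, $G_{\bl}$ has $j-1$ zeros in $(0,1)$. We have $|v_k(s)|\le C\alpha_ke^{\nu s}$ for all $s\ge0$. Dividing \eqref{Poh} by $\alpha_k^2$ and letting $k\to\infty$, we get
$$|Q[z](t)|\le Ce^{-2(m-\nu)t}.$$
By Lemma~\ref{lem.green}(iii), this means that $M(\bl)=0$, and in particular $\bl\ne0$.

Let $E_j$ be the set of limit points of $\Lambda_j(\gamma)$ as $\gamma\to\infty$. We have shown that $E_j$ is a nonempty set of zeros of $M$ in $(0,\mu_j)$. The sets $E_j$ are pairwise disjoint, because the number of zeros of $G_{\bl}$ determines $j$. Each interval $(\mu_{i-1},\mu_i)$ contains at most one zero of $M$, again by Lemma~\ref{lem.green}(iii). By induction on $j$, the set $E_j$ is a single point, which lies in $(\mu_{j-1},\mu_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} - (3)]
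We continue with the notation of Case II. Here $N=1$, $\sigma_1=1$, and $z\simeq Ae^{-\nu t}$ with $A<0$. Testing \eqref{PDE} with the eigenfunction $\phi$, we have
$$(\mu_{j-1}-\lambda_k)\int_0^\infty e^{-2mt}v_kz\,dt=\int_0^\infty|v_k|^{p-1}v_kz\,dt.$$
By Lemma~\ref{lem.neck}(i), $|v_k|\le C\alpha_ke^{-\nu t}$ in $[0,\tau_k]$ and $|v_k|\le Ce^{-\nu|t-T|}$ in $[\tau_k,\infty)$. In particular $|v_kz|\le C\alpha_k$. So, by dominated convergence, the integral on the left is asymptotic to $\alpha_k\int_0^\infty e^{-2mt}z^2dt>0$. Splitting the one on the right at $\tau_k$, we find in the same way that it equals
$$\big(1+o(1)\big)\,\alpha_k^p\int_0^\infty|z|^{p+1}dt-\big(1+o(1)\big)\,|A|\,e^{-\nu T}\int_\R e^{-\nu t}W^pdt.$$
If $\nu=m$, then $p=3$, and the second term dominates by \eqref{bal1}. If $\nu>m$, then by \eqref{bal2} the ratio $\alpha_k^p/e^{-\nu T}$ is comparable to
$$e^{(p(\nu-2m)+\nu)T}=e^{2(\nu^2-2m^2)T/\nu}.$$
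Hence, for large $k$, the number $\mu_{j-1}-\lambda_k$ has the sign of $\nu-\sqrt2\,m$, which is the sign of $n-(2+2\sqrt2)m$. As the sequence $\gamma_k$ was arbitrary, the proof is complete.
\end{proof}

\appendix

\section{An observation on the Green function}

We collect here the facts about $G_\lambda$ and $M$ which were used above.

\begin{lemma}\label{lem.green}
Let $\lambda\ge0$.
\begin{itemize}
\item[(i)] The equation $Pz=\lambda e^{-2mt}z$ has a solution satisfying \eqref{BC} and $z\simeq e^{\nu t}$ if and only if $\lambda\notin\{\mu_1,\mu_2,\dots\}$. This solution, $z=\hat G_\lambda$, is unique.
\item[(ii)] We have $\hat G_0>0$ in $(0,\infty)$, and $L_l\hat G_0(0)>0$ whenever $\kappa_l<0$.
\item[(iii)] If $n<4m$, the number $M(\lambda)$ is well defined whenever $G_\lambda$ is, and $Q[\hat G_\lambda](t)\to-\nu M(\lambda)/c_0$ as $t\to\infty$. Moreover, $M(0)<0$ and $M$ is strictly increasing in each interval $(\mu_{j-1},\mu_j)$.
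\end{itemize}
\end{lemma}

\begin{proof}
(i) The solutions which are $O(e^{-\nu t})$ form a space of dimension $m$. They correspond to the bounded, hence smooth, radial solutions of $(-\Delta)^m\phi=\lambda\phi$ in $B$. If $\lambda$ is not a radial eigenvalue, the $m$ functionals in \eqref{BC} map this space bijectively onto $\R^m$. This gives existence and uniqueness. If $\lambda$ has a radial eigenfunction $\phi$ and $z$ exists, we can add to $z$ a multiple of $\hat\phi$ so as to have $L_{2m-1}z(0)=0$. This contradicts Lemma~\ref{lem.max}(iii).

(ii) We have $\kappa_{2m-1}=-\nu$, while $\sgn(\kappa_l)(\nu+\kappa_l)>0$ for $l\le2m-2$. So $L_le^{\nu t}>0$ for $l<2m$, and $L_{2m-1}\hat G_0$ is a positive multiple of $e^{\nu t}$. For $l\le2m-2$, the value $L_l\hat G_0(t)$ is the integral of $e^{-\kappa_l(t-s)}L_{l+1}\hat G_0(s)$ over $(0,t)$ if $\kappa_l>0$, and over $(t,\infty)$ if $\kappa_l<0$. The claim follows by descending induction.

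(iii) Here $\nu<m$. We use \eqref{VC} with $a=0$, $b\to\infty$ and $h=O(e^{(\nu-2m)t})$. We get
$$Y_0=e^{\nu t}+o(e^{-\nu t}),\qquad X_0=\big(M+o(1)\big)e^{-\nu t},\qquad X_i,Y_i=o(e^{-\nu t})\quad(i\ge1),$$
for some real number $M=M(\lambda)$. This proves the expansion of $G_\lambda$ and, by \eqref{Q}, the limit of $Q$.

The function $y:=e^{\nu t}-\hat G_0$ decays, solves $Py=0$, and has $L_ly(0)>0$ whenever $\kappa_l>0$. Descending as in (ii), we find $L_ly\ge0$ for all $l$. So $e^{\nu t}y$ is nondecreasing, and $-M(0)\ge y(0)=1$.

Finally, $G_0\in L^2(B)$ is a positive multiple of the Green function of $(-\Delta)^m$ with pole at the origin, and $H^{2m}(B)\subset C(\Bc)$. Hence $(\cG h)(0)=c\int_BG_0h$ for all $h\in L^2(B)$. By uniqueness, $G_\lambda$ is the radial $L^2$ solution of $G_\lambda=G_0+\lambda\cG G_\lambda$. Expanding in orthonormal radial eigenfunctions $\phi_i$, we obtain
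$$M(\lambda)=M(0)+c\sum_{i\ge1}\frac{\lambda\mu_i}{\mu_i-\lambda}\Big(\int_BG_0\phi_i\,dx\Big)^2,$$
which is strictly increasing in each interval $(\mu_{j-1},\mu_j)$.
\end{proof}

\end{document}
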